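\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Finiteness length and profinite completions]
{Finiteness Length and Profinite Completions:\\ An Elementary Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lubotzky proved that residually finite groups with a common profinite
completion can have all the finiteness lengths $0,1,\dots,n$. He deduced this
from theorems of Serre and Stuhler on arithmetic groups over function fields.
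We give a short direct proof, in which the groups are semidirect products of
$\Z[1/2]^t$ with a product of free groups. The argument uses only textbook
material.
\end{abstract}

\maketitle

\section{Introduction}

How much does the profinite completion $\hat\Ga$ remember about a residually
finite group $\Ga$? It is customary to ask this for one property at a time.

\begin{definition}
A property is \textbf{profinite} if, among finitely generated residually finite
groups $\Ga$, its validity depends only on the isomorphism type of $\hat\Ga$.
\end{definition}

Many properties fail to be profinite; see the survey \cite{Bri} and the
introduction to \cite{FF}. For finite presentability, the failure follows from
the examples of Platonov and Tavgen \cite{PT}. Lubotzky \cite{Lu} settled the
case of all the higher finiteness properties, and the purpose of this note is to
give an elementary proof of his theorem.

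\begin{thm}[Lubotzky]\label{main}
Let $r,s\ge1$ be integers. There are two finitely generated residually finite
groups with isomorphic profinite completions, one of type $F_r$ but not
$F_{r+1}$, and the other of type $F_s$ but not $F_{s+1}$.
\end{thm}

Here \emph{type $F_k$} means that some $K(\Ga,1)$ has only finitely many cells
of dimension at most $k$. The condition is empty for $k=0$, and amounts to
finite generation for $k=1$ and to finite presentability for $k=2$. The
\textbf{finiteness length} $\phi(\Ga)$ is the supremum of the $k$ for which it
holds.

\begin{cor}
Type $F_k$ is not a profinite property for any $k\ge2$.
\end{cor}

The groups in \cite{Lu} are products of groups $\SL_2(\mathcal O_S)$, where
$\mathcal O_S$ is a ring of $S$-integers in $\mathbb F_q(t)$. Their completions
are given by Serre's solution of the congruence subgroup problem \cite{Se}, and
their finiteness lengths by Stuhler's theorem \cite{Stu}, which rests on
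reduction theory. These two results carry the weight of the argument. We know of
no other proof of Theorem~\ref{main} in the literature.

The proof in \S2 needs neither result, nor any previously known group of
finiteness length $r$. We let a product of $n$ free groups act on the $n$-th
tensor power of $\Z[1/2]^{n+1}$, each free group acting on its own tensor factor
either by integer matrices or by matrices with denominators. Modulo any odd
number the two actions differ by Nielsen moves, so finite quotients do not
distinguish them. On the other hand, the finiteness length of the semidirect
product is the number of factors that act with denominators. The lower bound
comes from actions on trees and on a join of discrete sets, and the upper bound
from one cup product.

Several of these ideas have precedents. Twisting a semidirect product by an
automorphism of the completion of the acting group goes back to Baumslag
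\cite{Ba}; see also \cite{GZ}. The closest use of it is by Piwek \cite{Pi}, who
applies it to actions of a free group on a finitely generated group and obtains
infinitely many groups of type $F$ with the same completion. That an inverted
prime is hidden from the finite quotients is also exploited in \cite{Lu}. The
gain of one degree of finiteness for each free factor follows the pattern of the
groups of Stallings \cite{Sta} and Bieri \cite{Bi}, and our diagonal matrices
are chosen in the spirit of the tameness condition for metabelian groups
\cite{BG}. What is added here is the tensor power, which allows $n$ independent
twists of a single group.

Some comments on the examples, and two questions, are collected in \S3.

\section{Semidirect products over $\Z[1/2]$}

We prove the theorem in its strong form \cite[Theorem~2.1]{Lu}.
Theorem~\ref{main} follows from it on taking $n=\max(r,s)$.

\begin{thm}\label{strong}
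Let $n\ge1$. There are countable residually finite groups $\Ga_0,\dots,\Ga_n$
such that $\hat\Ga_i\cong\hat\Ga_0$ and $\phi(\Ga_i)=i$ for every $i$.
\end{thm}

The one result on finiteness properties that we quote is the standard criterion
in terms of cell stabilizers; see also \cite[Theorem~7.3.1]{Ge}.

\begin{thm}[Brown \cite{Bro}]\label{brown}
Let $k\ge1$. Let a group $G$ act on a $(k-1)$-connected CW complex, permuting
the cells with finitely many orbits, so that the stabilizer of each cell fixes
that cell pointwise. If for every $p<k$ the stabilizers of the $p$-cells are of
type $F_{k-p}$, then $G$ is of type $F_k$.
\end{thm}

Throughout, $R=\Z[1/2]$.

\begin{remark}\label{rem}
We record two familiar special cases.

(i) The group $R^t\rtimes\Z$, in which the generator of $\Z$ acts as
multiplication by $2$, is of type $F_k$ for all $k$. Indeed, it is an ascending
HNN extension of $\Z^t$, so it acts cocompactly on a tree with all stabilizers
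isomorphic to $\Z^t$.

(ii) If $N$ is of type $F_k$ and $\La$ is free of finite rank, then any
semidirect product $N\rtimes\La^j$ is of type $F_k$. Indeed, it acts cocompactly
on a product of $j$ Cayley trees of $\La$ with all stabilizers equal to $N$.
\end{remark}

A third special case is responsible for the gain of one degree.

\begin{lemma}\label{free}
Let $k\ge1$, let a free group $\La$ of finite rank act on a group $N$, and let
$D$ be a free factor of $\La$. If $N$ is of type $F_{k-1}$ and $N\rtimes D$ is
of type $F_k$, then $N\rtimes\La$ is of type $F_k$.
\end{lemma}

\begin{proof}
The group $\La$ is the fundamental group of a finite graph of groups with a
single vertex group $D$ and trivial edge groups. Let $N\rtimes\La$ act on the
Bass--Serre tree through $\La$. The vertex stabilizers are conjugate to
$N\rtimes D$ and the edge stabilizers equal $N$, so Theorem~\ref{brown} applies.
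\end{proof}

We turn to the proof of Theorem~\ref{strong}. Put $m=n+1$ and
$I=\{1,\dots,m\}$, and let $V=R^m$ have standard basis $e_1,\dots,e_m$. Let
\[
\La=E*D,
\]
where $E$ is free on letters $x_{ab}$ ($a,b\in I$, $a\ne b$) and $D$ is free on
letters $d_1,\dots,d_m$. Define two homomorphisms
\[
\sigma\colon\La\to\SL_m(\Z),\qquad \rho\colon\La\to\SL_m(R)
\]
as follows. Both send $x_{ab}$ to the elementary matrix with off-diagonal entry
$1$ in position $(a,b)$, while
\[
\sigma(d_a)=1,\qquad
\rho(d_a)=\operatorname{diag}(2,\dots,2,2^{-n},2,\dots,2),
\]
with $2^{-n}$ in position $a$. For $0\le i\le n$ set
\[
\Ga_i=M\rtimes\La^n,\qquad M=V^{\otimes n},
\]
where the $j$-th copy of $\La$ acts on the $j$-th tensor factor, through $\rho$
if $j\le i$ and through $\sigma$ if $j>i$. We prove three claims, which together
give the theorem:
\begin{itemize}
\item[(a)] $\Ga_i$ is residually finite and $\hat\Ga_i\cong\hat\Ga_0$;
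\item[(b)] $\Ga_i$ is of type $F_i$;
\item[(c)] $\Ga_i$ is not of type $F_{i+1}$.
\end{itemize}

\subsection*{Proof of (a)}
Consider the subgroups $qM\rtimes K$ of $\Ga_i$, where $q$ is odd and $K$ is a
normal subgroup of finite index in $\La^n$ acting trivially on $M/qM$. They are
normal of finite index, and they intersect trivially because $\La$ is residually
finite. Since $2M=M$, every subgroup of finite index contains one of them. Hence
$\Ga_i$ is residually finite and
\[
\hat\Ga_i=(\hat R^m)^{\otimes n}\rtimes\hat\La^n,
\qquad \hat R=\varprojlim_{q\text{ odd}}\Z/q\Z .
\]
Here the tensor power is taken over $\hat R$, and the action is through the
continuous extensions $\hat\rho,\hat\sigma\colon\hat\La\to\SL_m(\hat R)$.

Let $\bar E$ be the closure of $E$ in $\hat\La$. The group $\hat\sigma(\bar E)$
is closed and $\Z$ is dense in $\hat R$, so $\hat\sigma(\bar E)$ contains all
elementary matrices over $R$. These generate $\SL_m(R)$, as $R$ is Euclidean. We
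may therefore choose $w_a\in\bar E$ with $\hat\sigma(w_a)=\rho(d_a)$. The rule
\[
x_{ab}\mapsto x_{ab},\qquad d_a\mapsto d_aw_a
\]
defines a continuous endomorphism $\alpha$ of the free profinite group
$\hat\La$. It fixes $\bar E$ pointwise, so the same rule with $w_a^{-1}$ in
place of $w_a$ defines its inverse. On the generators, and hence everywhere,
$\hat\sigma\circ\alpha=\hat\rho$. Therefore
\[
(v;g_1,\dots,g_n)\mapsto
\bigl(v;\alpha(g_1),\dots,\alpha(g_i),g_{i+1},\dots,g_n\bigr)
\]
is an isomorphism $\hat\Ga_i\to\hat\Ga_0$. \qed

\subsection*{Proof of (b)}
For a free $R$-module $U$ of finite rank, put
\[
G_i(U)=(V^{\otimes i}\otimes U)\rtimes\La^i ,
\]
where the $j$-th copy of $\La$ acts through $\rho$ on the $j$-th copy of $V$.
Then $\Ga_i=G_i(V^{\otimes(n-i)})\rtimes\La^{n-i}$. By Remark~\ref{rem}(ii) it
suffices to show, for $0\le i\le n$, that $G_i(U)$ is of type $F_i$ for every
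$U$. We use induction on $i$, the case $i=0$ being trivial.

Let $1\le i\le n$. For $B\subseteq I$, let $V_B$ be the $R$-span of the $e_b$
with $b\in B$, and put
\[
A_B=V^{\otimes(i-1)}\otimes V_B\otimes U,\qquad
N_B=A_B\rtimes\La^{i-1}=G_{i-1}(V_B\otimes U).
\]
By induction, every $N_B$ is of type $F_{i-1}$. We have $G_i(U)=N_I\rtimes\La$,
where $\La$ is the $i$-th copy. The free factor $D$ of this copy normalizes
every $N_B$, because $\rho(D)$ is diagonal.

Suppose first that $B\ne I$, and pick $a\in I\setminus B$. Then $d_a$ acts on
$A_B$ as multiplication by $2$ and commutes with $\La^{i-1}$. So
\[
N_B\rtimes\langle d_a\rangle
=\bigl(A_B\rtimes\langle d_a\rangle\bigr)\rtimes\La^{i-1}
\]
is of type $F_i$ by the two parts of Remark~\ref{rem}. Lemma~\ref{free}, applied
to the free factor $\langle d_a\rangle$ of $D$, shows that
\begin{equation}\label{proper}
N_B\rtimes D\ \text{ is of type $F_i$ whenever } B\ne I .
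\end{equation}

Next, $A_I=A_{\{1\}}\oplus\dots\oplus A_{\{m\}}$, and $\La^{i-1}\times D$
preserves the summands. Thus $N_I\rtimes D=A_I\rtimes(\La^{i-1}\times D)$ acts
on each $A_{\{a\}}$ by $(v,g)\cdot u=v_a+gu$, where $v_a$ is the $a$-th
component of $v$. Regarding the summands as discrete sets, we obtain an action
on their simplicial join
\[
X=A_{\{1\}}*\dots*A_{\{m\}} .
\]
A join of $m$ nonempty sets is $(m-2)$-connected, and $m-2\ge i-1$. Every
simplex of $X$ is an $A_I$-translate of a face of the simplex spanned by the $m$
zero elements. The face spanned by the zeros of the $A_{\{a\}}$ with $a\in C$,
where $\emptyset\ne C\subseteq I$, has stabilizer $N_{I\setminus C}\rtimes D$,
and this stabilizer fixes it pointwise. By \eqref{proper} and
Theorem~\ref{brown}, the group $N_I\rtimes D$ is of type $F_i$.

A second application of Lemma~\ref{free} shows that $G_i(U)=N_I\rtimes\La$ is of
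type $F_i$. \qed

\subsection*{Proof of (c)}
We exhibit a cohomology class of degree $i+1$ whose denominators cannot be
cleared. Let $W_j$ be $\Q^m$ with $\Ga_i$ acting through the $j$-th copy of
$\La$, by $\rho$ if $j\le i$ and by $\sigma$ if $j>i$. Since $\sigma$ is
integral, the lattice
\[
L=(\Z^m)^{\otimes(n-i)}\quad\text{in}\quad
L_\Q=W_{i+1}\otimes\dots\otimes W_n
\]
is $\Ga_i$-invariant. (For $i=n$ this means $\Z\subset\Q$.)

The map $\delta(v,g)=v$ is a $1$-cocycle
$\Ga_i\to W_1\otimes\dots\otimes W_n$. Let $\La$ act on $(\Q^m)^*$ by the dual
of $\rho$. As $\La$ is free, there is a $1$-cocycle $c\colon\La\to(\Q^m)^*$ that
sends $d_1$ to the first coordinate function $e_1^*$ and the other free
generators to $0$. For $1\le j\le i$, let $c_j\colon\Ga_i\to W_j^*$ be its
pullback under the projection onto the $j$-th copy of $\La$. Pairing $W_j$ with
$W_j^*$ for each $j\le i$, we obtain a class
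\[
\omega=[\delta]\cup[c_1]\cup\dots\cup[c_i]\in H^{i+1}(\Ga_i;L_\Q).
\]

Suppose that $\Ga_i$ is of type $F_{i+1}$. Then $\omega$ is represented by a
homomorphism from a finitely generated free $\Z\Ga_i$-module to $L_\Q$. Clearing
denominators on the generators, we find an integer $\ell\ge1$ such that
$\ell\omega$ comes from $H^{i+1}(\Ga_i;L)$.

The element $y=d_1d_2\cdots d_m$ satisfies $\rho(y)=1$ and $c(y)=e_1^*$. Given
$z\in R$, we can therefore define a homomorphism $f\colon\Z^{i+1}\to\Ga_i$ on a
basis $t_0,\dots,t_i$ by sending $t_0$ to $ze_1^{\otimes n}\in M$, and $t_j$ to
the element $y$ of the $j$-th copy of $\La$ for $1\le j\le i$. Its image acts
trivially on $W_1,\dots,W_n$. If $\tau_0,\dots,\tau_i$ is the dual basis of
$H^1(\Z^{i+1};\Z)$, then $f^*\delta=\tau_0\otimes ze_1^{\otimes n}$ and
$f^*c_j=\tau_j\otimes e_1^*$. Hence
\[
f^*\omega=(\tau_0\cup\dots\cup\tau_i)\otimes ze_1^{\otimes(n-i)} .
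\]
Now $\tau_0\cup\dots\cup\tau_i$ generates $H^{i+1}(\Z^{i+1};\Z)\cong\Z$, and
$\ell f^*\omega$ comes from $H^{i+1}(\Z^{i+1};L)\cong L$. It follows that
$\ell z\in\Z$. This cannot hold for all $z\in\Z[1/2]$, and the contradiction
completes the proof of (c) and of Theorem~\ref{strong}. \qed

\section{Remarks and problems}

The proof of (c) used only a free resolution of $\Z$ that is finitely generated
in degree $i+1$. So $\Ga_i$ is not even of type $FP_{i+1}$, and
Theorem~\ref{strong} holds, with the same groups, for the homological finiteness
length.

The groups $\Ga_i$ are torsion-free. They are also linear over $\Q$, since
$\Ga_i$ embeds in the direct product of $\La^n$ with the affine group of $M$. In
contrast to the examples of \cite{Lu}, whose subgroups of finite index have
finite abelianization, they map onto non-abelian free groups. This is how the
congruence subgroup problem is avoided: we act by a free group in place of its
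image in $\SL_m(R)$, and so we never need to know all the finite quotients of
that image.

The construction leaves two questions unanswered. The dimension of $V$ grows
with $n$, to make the join $X$ sufficiently connected, and so does the number of
free factors. Is there a single profinite group that is the completion of a
residually finite group of finiteness length $i$ for every integer $i\ge0$? And
can the list $\Ga_0,\dots,\Ga_n$ in Theorem~\ref{strong} be chosen so that a
residually finite group of type $F_\infty$ has the same completion?

\end{document}
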